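\documentclass[oneside,12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{cor}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\mF}{\mathcal{F}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\cd}{\mathrm{cd}}
\newcommand{\ucd}{\underline{\mathrm{cd}}}
\newcommand{\uucd}{\underline{\underline{\mathrm{cd}}}}
\newcommand{\mv}{\underline{\mathrm{vst}}}
\newcommand{\ms}{\underline{\mathrm{st}}}
\newcommand{\mms}{\underline{\underline{\mathrm{st}}}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rN}{\mathrm{N}}
\newcommand{\rB}{\mathrm{B}}

\title[Bredon dimension and CAT(0)-spaces]{A short proof of the Degrijse--Petrosyan bounds for groups acting on CAT(0)-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

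\begin{document}

\begin{abstract}
Degrijse and Petrosyan bounded the Bredon cohomological dimension of a group acting with discrete orbits on a finite dimensional CAT(0)-space, both for families of subgroups with fixed points and for the family of virtually cyclic subgroups. We give short proofs of both bounds from textbook facts about covering dimension, CAT(0)-geometry and cellular Bredon cohomology. The proofs need neither separability of the space nor countability of the group.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{family} of subgroups of a discrete group $G$ is a non-empty set $\mF$ of subgroups which contains all conjugates and all subgroups of its members. A model for the \emph{classifying space} $E_{\mF}G$ is a $G$-CW-complex in which the members of $\mF$ have contractible fixed sets and no other subgroup fixes a point. Models exist and are unique up to $G$-homotopy equivalence. Those for the finite and for the virtually cyclic subgroups enter the Baum--Connes and Farrell--Jones conjectures (see \cite{Survey}), which is one reason to ask for the least dimension $\mathrm{gd}_{\mF}(G)$ of a model. The question is largely homological, since by \cite[0.1]{LM} the Bredon cohomological dimension $\cd_{\mF}(G)$ satisfies
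\[ \cd_{\mF}(G)\leq \mathrm{gd}_{\mF}(G)\leq \max\{3,\cd_{\mF}(G)\}. \]

L\"uck \cite{LuckCAT} bounded these dimensions for groups acting properly on proper CAT(0)-spaces. Degrijse and Petrosyan \cite{DP} allowed infinite stabilizers and separable spaces, and so reached mapping class groups and linear groups of positive characteristic. The purpose of this note is to simplify the proofs of their two main theorems.

We keep their notation. The symbols $\ucd$ and $\uucd$ stand for $\cd_{\mF}$ when $\mF$ consists of the finite and of the virtually cyclic subgroups, respectively. An action of $G$ on a space $X$ is \emph{discrete} if each orbit is a discrete subspace. We write $\mathcal{E}(G,X)$ for the class of extensions whose kernel is a subgroup of a point stabilizer $G_x$ and whose quotient is a subgroup of a finite dihedral group, and we put
\begin{gather*}
\ms(G,X)=\sup_{x\in X}\ucd(G_x),\qquad \mms(G,X)=\sup_{x\in X}\uucd(G_x),\\
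\mv(G,X)=\sup_{E\in\mathcal{E}(G,X)}\ucd(E).
\end{gather*}
Each $G_x$ lies in $\mathcal{E}(G,X)$, so $\ms(G,X)\leq\mv(G,X)$.

\begin{thma}
Let $X$ be a CAT(0)-space of topological dimension at most $n$ with a discrete isometric action of a group $G$. Let $\mF$ be a family of subgroups of $G$, each of which fixes a point of $X$. If $\cd_{\mF\cap G_x}(G_x)\leq b$ for all $x\in X$, then
\[ \cd_{\mF}(G)\leq n+b. \]
\end{thma}

When $X$ is complete, finite groups have fixed points, and we get the following special case.

\begin{cor}\label{cor: finite}
For a discrete isometric action of $G$ on a complete CAT(0)-space $X$ of topological dimension at most $n$, one has $\ucd(G)\leq n+\ms(G,X)$.
\end{cor}

\begin{thmb}
Let $X$ be a complete CAT(0)-space of topological dimension at most $n$ with a discrete action of a group $G$ by semi-simple isometries. Then
\[ \uucd(G)\leq n+\max\{\mms(G,X),\ \mv(G,X)+1\}. \]
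\end{thmb}

These are Theorems A and B of \cite{DP}, except that there $X$ is separable in both and $G$ is countable in the second. No result of \cite{DP} is used below. The proofs are shorter for four reasons.

\begin{enumerate}
\item The space $X$ is a countable union of closed invariant sets on which the orbit map is a local isometry. This bounds the dimension of the orbit space without inductive dimension or a theorem on open maps.
\item Fixed sets in $X$ are convex, so $E_{\mF}G$ maps to $X$ cell by cell. Theorem A then comes from a section of a projection. Numerable classifying spaces and the domination criterion for chain complexes are not needed, and one induction over skeleta replaces two spectral sequences.
\item For Theorem B we start from the family of all virtually cyclic subgroups that fix a point, instead of the finite ones. Theorem A handles this family in one step. Commensurators of elliptic elements, treated in \cite[4.3]{DP} with the help of \cite{DP2}, never appear.
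\item The action on the space of axes of a hyperbolic element is discrete because a compact set has positive distance from a disjoint closed set. This replaces the covering arguments of \cite[2.2, 2.4]{DP}.
\end{enumerate}

The outline is inherited from earlier work. Mapping $X$ to a complex by a partition of unity on the orbit space, and letting a normalizer act on a space of axes, are ideas of \cite{LuckCAT} and \cite{DP}. The product of that complex with $E_{\mF}G$ and the description of the stabilizer of an axis come from \cite{DP}. We follow \cite[\S4]{LuckCAT} in exhausting a commensurator by a sequence of normalizers, and in using only the trivial bound for the dimension of the space of axes. The first avoids countability, and the second avoids Morita's product theorem. Our last step is the join construction of Farley \cite[\S2]{Farley}, which here is a form of the pushout of L\"uck and Weiermann \cite[2.3]{LW}. Farley also proved that proper actions on proper spaces are discrete on axes \cite[\S3]{Farley}.

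Sections 2 and 3 each provide one tool, and Section 4 proves the theorems. In Section 5 we deduce the following extension of \cite[Corollary 3(iii)]{DP} to groups and spaces of any cardinality.

\begin{cor}\label{cor: poly}
In the setting of Theorem B, suppose that all point stabilizers are virtually polycyclic of Hirsch length at most $s$. Then $\ucd(G)\leq n+s$ and $\uucd(G)\leq n+s+1$.
\end{cor}

\section{Discrete isometric group actions}

A space $Z$ has \emph{topological dimension} $\dim Z\leq n$ if each open cover has an open refinement in which no point lies in more than $n+1$ sets. We use three standard facts about a metrizable space $Z$, separable or not (see \cite[\S\S3.1, 3.2, 4.1]{Engelking}).
\begin{itemize}
\item[(D1)] Subspaces of $Z$ have dimension at most $\dim Z$.
\item[(D2)] If $Z$ is a union of open subsets of dimension at most $n$, then $\dim Z\leq n$.
\item[(D3)] If $Z$ is a countable union of closed subsets of dimension at most $n$, then $\dim Z\leq n$.
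\end{itemize}

In this section $G$ acts discretely and isometrically on a metric space $(X,d)$ with $\dim X\leq n$, and $\rB(x,r)$ denotes an open ball. For $r>0$, put
\[ X_r=X\smallsetminus\bigcup_{g\in G}\{x\in X \mid 0<d(x,gx)<r\}. \]
This set is closed and $G$-invariant, and discreteness says that $X=\bigcup_{k\geq1}X_{1/k}$. Distinct points of an orbit in $X_r$ are at least $r$ apart. In particular, \emph{every subset of an orbit is closed in $X$}.

Let $\pi\colon X\to G\backslash X$ be the orbit map. Since orbits are closed, the formula $\bar d(\pi x,\pi y)=d(x,Gy)$ defines a metric on $G\backslash X$. The map $\pi$ sends $\rB(x,r)$ onto $\rB(\pi x,r)$, so it is continuous and open.

\begin{lemma}\label{lemma: quotient}
We have $\dim(G\backslash X)\leq n$.
\end{lemma}

\begin{proof}
Let $y,z\in X_r$ with $d(y,z)<r/2$. If $gz\neq z$, then
\[ d(y,gz)\geq r-d(y,z)>d(y,z). \]
Hence $\bar d(\pi y,\pi z)=d(y,z)$. For $x\in X_r$, it follows that $\pi$ maps $X_r\cap\rB(x,r/4)$ isometrically onto $\pi(X_r)\cap\rB(\pi x,r/4)$. So $\dim\pi(X_r)\leq n$ by (D1) and (D2). The set $\pi(X_r)$ is closed, as its complement is $\pi(X\smallsetminus X_r)$. Now apply (D3) to the sets $\pi(X_{1/k})$.
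\end{proof}

Reducing such a statement to (D3) is a classical method for open maps; compare \cite[\S1.12]{Engelking} and \cite{Hodel}. For proper actions, see also \cite[A.7]{Sawicki}.

\begin{proposition}\label{prop: map}
There is a $G$-map from $X$ to a $G$-CW-complex $Y$ of dimension at most $n$ such that each cell stabilizer of $Y$ fixes a point of $X$.
\end{proposition}

\begin{proof}
For $x\in X$, choose $r$ with $x\in X_r$ and put $B_x=\rB(x,r/2)$. Two translates $gB_x$ and $g'B_x$ are disjoint unless $gx=g'x$. By Lemma \ref{lemma: quotient}, there are an open cover $\{U_i\}$ of $G\backslash X$ and points $x_i\in X$ such that $U_i\subseteq\pi(B_{x_i})$ and no point lies in $U_i$ for more than $n+1$ indices $i$. Sending the points of $gB_{x_i}$ to $gx_i$ defines a locally constant $G$-map
\[ s_i\colon\pi^{-1}(U_i)\to Gx_i. \]

Let $Y$ be the simplicial complex with vertex set $\coprod_i Gx_i$ whose simplices are the sets of at most $n+1$ vertices, no two from the same summand. An element of $G$ preserves each summand, so if it preserves a simplex then it fixes its vertices. Thus $Y$ is a $G$-CW-complex with the required dimension and stabilizers.

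As $G\backslash X$ is metrizable, it has a partition of unity $\{\phi_i\}$ with locally finite supports $\operatorname{supp}\phi_i\subseteq U_i$. Define an equivariant map $f\colon X\to Y$ by
\[ f(x)=\sum_{i\,:\,\pi x\in U_i}\phi_i(\pi x)\,s_i(x). \]
On a small neighbourhood of $x$, the finitely many $s_i$ in this sum are constant, and $\phi_i\circ\pi$ vanishes for every other index. So $f$ maps this neighbourhood continuously into a single simplex.
\end{proof}

\section{Bredon cohomology}

We need only the cellular description of the theory, for which we refer to \cite{Bredon} and \cite{LuckBook}. Products of CW-complexes carry the compactly generated topology, and contractible spaces are non-empty.

A \emph{coefficient system} $M$ is a contravariant functor from the category of all orbits $G/H$ and $G$-maps to abelian groups. The cellular chains of the fixed sets $Z^H$ of a $G$-CW-complex $Z$ form a complex $C_*(Z)$ of coefficient systems, and $\rH^*_G(Z;M)$ is the cohomology of $\mathrm{Hom}(C_*(Z),M)$. The group of $k$-cochains is the product of the groups $M(G/G_\sigma)$, with one $k$-cell $\sigma$ taken from each orbit. This cohomology is a $G$-homotopy invariant functor, with the usual exact sequences of pairs and Mayer--Vietoris sequences.

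For a family $\mF$, the inequality $\cd_{\mF}(G)\leq b$ means that
\[ \rH^k_G(E_{\mF}G;M)=0\quad\text{for all $k>b$ and all $M$.} \]
This agrees with the definition by $\mathrm{Ext}$ groups over the category of orbits $G/H$ with $H\in\mF$. Indeed, $C_*(E_{\mF}G)$ is a free resolution of the constant module $\underline{\mathbb Z}$ over that category, and its modules extend by zero to coefficient systems.

The following facts are standard. The first is a consequence of Shapiro's lemma. In the other two, $M$ is restricted in the evident way and the cochain complexes coincide.
\begin{itemize}
\item[(B1)] If $K\leq G$, then $\cd_{\mF\cap K}(K)\leq\cd_{\mF}(G)$, where $\mF\cap K$ consists of the members of $\mF$ inside $K$.
\item[(B2)] For subgroups $K_i\leq G$ and $K_i$-CW-complexes $Z_i$, we have
\[ \rH^*_G\Big(\coprod_i G\times_{K_i}Z_i;M\Big)\cong\prod_i\rH^*_{K_i}(Z_i;M). \]
\item[(B3)] If a normal subgroup $C$ of $G$ acts trivially on $Z$, then $\rH^*_G(Z;M)\cong\rH^*_{G/C}(Z;M)$.
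\end{itemize}

The case $W=Y$ of the next lemma is due to Dembegioti, Petrosyan and Talelli \cite[4.1]{DPT}.

\begin{lemma}\label{lemma: section}
Let $W$ be a $G$-space such that $W^H$ is contractible for all $H\in\mF$. Let $f\colon W\to Y$ be a $G$-map to a $G$-CW-complex of dimension at most $n$, and suppose that $\cd_{\mF\cap G_\sigma}(G_\sigma)\leq b$ for each cell $\sigma$ of $Y$. Then $\cd_{\mF}(G)\leq n+b$.
\end{lemma}

\begin{proof}
Let $E$ be a model for $E_{\mF}G$. Extending a $G$-map into $W$ over a cell $G/H\times D^k$ of $E$ amounts to extending a map $S^{k-1}\to W^H$ over $D^k$. This is always possible, so there is a $G$-map $u\colon E\to W$. Then $e\mapsto(e,f(u(e)))$ is an equivariant section of the projection $E\times Y\to E$. Hence $\rH^k_G(E;M)$ is a direct summand of $\rH^k_G(E\times Y;M)$.

Let $Y_p$ be the $p$-skeleton of $Y$. Comparing cochain complexes gives
\[ \rH^k_G(E\times Y_p,E\times Y_{p-1};M)\cong\prod_\sigma\rH^{k-p}_{G_\sigma}(E;M), \]
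with one $p$-cell $\sigma$ taken from each orbit. As $E$ is a model for $E_{\mF\cap G_\sigma}G_\sigma$, the product vanishes for $k>p+b$. By induction on $p$, the exact sequences of these pairs show that $\rH^k_G(E\times Y_p;M)=0$ for $k>p+b$. Take $p=n$.
\end{proof}

\section{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
Geodesics in $X$ are unique and depend continuously on their endpoints \cite[II.1.4]{BH}. So for $H\in\mF$ the non-empty set $X^H$ is convex and contractible. Let $X\to Y$ be the map of Proposition \ref{prop: map}. By (B1), we have $\cd_{\mF\cap G_\sigma}(G_\sigma)\leq b$ for each cell $\sigma$ of $Y$. Apply Lemma \ref{lemma: section} with $W=X$.
\end{proof}

For the rest of the section, $G$ and $X$ are as in Theorem B. Semi-simplicity means that for each $h\in G$ the function $x\mapsto d(x,hx)$ attains its infimum $|h|$. So either $h$ fixes a point, or $|h|>0$ and $h$ is called \emph{hyperbolic}. An \emph{axis} of a hyperbolic element is a geodesic line on which it acts by a translation. We recall two facts from \cite[II.2.8, II.6.2, II.6.8]{BH}.
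\begin{itemize}
\item[(C1)] A subgroup of $G$ with a finite orbit in $X$ has a fixed point.
\item[(C2)] Let $h$ be hyperbolic. The union of its axes is a non-empty closed convex subset of $X$. It is isometric to a product $A\times\mathbb R$, in which the axes are the lines $\{a\}\times\mathbb R$. For $k\neq0$ and $g\in G$, the element $gh^kg^{-1}$ is hyperbolic and $|gh^kg^{-1}|=|k|\cdot|h|$.
\end{itemize}

\begin{proposition}\label{prop: normalizer}
Let $h\in G$ be hyperbolic, let $C=\langle h\rangle$, and let $K$ be the normalizer of $C$ in $G$. Then $\ucd(K/C)\leq n+\mv(G,X)$.
\end{proposition}

\begin{proof}
View the factor $A$ in (C2) as the set of axes of $h$. The distance between $\ell,\ell'\in A$ is then $d(x',\ell)$, for any $x'\in\ell'$. Since $A\times\{0\}$ is closed and convex in $X$, the space $A$ is complete and CAT(0), and $\dim A\leq n$. Elements of $K$ conjugate $h$ to $h^{\pm1}$, so they permute its axes. Thus $K/C$ acts isometrically on $A$. By Corollary \ref{cor: finite}, it suffices to show that this action is discrete and has stabilizers in $\mathcal E(G,X)$. Fix an axis $\ell$ and a point $x\in\ell$.

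The set $S=Gx\smallsetminus\ell$ is closed, being a subset of an orbit. So there is an $\varepsilon>0$ such that all its points are at distance at least $\varepsilon$ from the compact segment $[x,hx]$. Since $S$ is $C$-invariant and the $C$-translates of this segment cover $\ell$, they are at distance at least $\varepsilon$ from $\ell$. If $g\in K$ and $g\ell\neq\ell$, then these two axes are disjoint. Hence $gx\in S$, and the distance from $g\ell$ to $\ell$ is at least $\varepsilon$. This proves discreteness.

The stabilizer $K_\ell$ acts on $\ell\cong\mathbb R$ with some kernel $N\leq G_x$. The group $K_\ell/N$ has discrete orbits on $\ell$, and $C$ embeds in it as a group of translations. So $K_\ell/N$ is infinite cyclic or infinite dihedral, and $K_\ell/NC$ is finite cyclic or finite dihedral. The extension
\[ 1\to N\to K_\ell/C\to K_\ell/NC\to1 \]
shows that $K_\ell/C\in\mathcal E(G,X)$.
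\end{proof}

Two subgroups are \emph{commensurable} if their intersection has finite index in both. For an infinite cyclic subgroup $C$, let $\rN_G[C]$ be the group of all $g\in G$ such that $gCg^{-1}$ is commensurable with $C$. It contains every subgroup commensurable with $C$. These subgroups and the finite subgroups of $\rN_G[C]$ together form the family
\[ \mF[C]=\{V\leq\rN_G[C] \mid V\cap C\text{ has finite index in }V\}. \]

\begin{proposition}\label{prop: commensurator}
If $C$ is generated by a hyperbolic element $h$, then
\[ \cd_{\mF[C]}(\rN_G[C])\leq n+\mv(G,X)+1. \]
\end{proposition}

\begin{proof}
Put $L=\rN_G[C]$. For $m\geq1$, let $K_m$ be the normalizer in $G$ of $C_m=\langle h^{m!}\rangle$, so that $K_1\leq K_2\leq\dots\leq L$. If $g\in L$, then $gh^ig^{-1}=h^j$ for some $i\geq1$ and $j\neq0$. By (C2) we have $j=\pm i$, so $g\in K_i$. Hence $L=\bigcup_mK_m$.

A subgroup of $K_m$ lies in $\mF[C]$ exactly when its image in $K_m/C_m$ is finite. So a classifying space of $K_m/C_m$ for its finite subgroups is a model for $E_{\mF[C]\cap K_m}K_m$. Now (B3) and Proposition \ref{prop: normalizer} give
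\[ \cd_{\mF[C]\cap K_m}(K_m)\leq\ucd(K_m/C_m)\leq n+\mv(G,X). \]

Let $T$ be the graph with vertex set $\coprod_mL/K_m$ and one edge from each vertex $gK_m$ to $gK_{m+1}$. It is connected because $L=\bigcup_mK_m$. It is a tree, because a vertex with least $m$ on a circuit would have two edges leading to $L/K_{m+1}$. The cell stabilizers for the action of $L$ on $T$ are the conjugates of the groups $K_m$. Each $V\in\mF[C]$ is finitely generated and so lies in some $K_m$. Therefore $T^V$ is a non-empty subtree. Apply Lemma \ref{lemma: section} to $L$ with $W=Y=T$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Let $\mV$ be the family of virtually cyclic subgroups of $G$ that fix a point of $X$, and let $P$ be a model for $E_{\mV}G$. Since $\mV\cap G_x$ consists of all virtually cyclic subgroups of $G_x$, Theorem A gives, for every coefficient system $M$,
\begin{equation}\label{eq: P}
\rH^k_G(P;M)=0\quad\text{for }k>n+\mms(G,X).
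\end{equation}

Let $\mH$ be the set of the remaining virtually cyclic subgroups. By (C1), its members are infinite, and any subgroup commensurable with a member is again a member. Choose one commensurability class in $\mH$ from each $G$-orbit of classes, and one cyclic group in each chosen class. Call the resulting set of cyclic groups $\mathcal I$. Their generators have no fixed point, so they are hyperbolic. For $C\in\mathcal I$, let $E_C$ be a model for $E_{\mF[C]}\rN_G[C]$, and put
\[ Q=\coprod_{C\in\mathcal I}G\times_{\rN_G[C]}E_C. \]
By (B2) and Proposition \ref{prop: commensurator},
\begin{equation}\label{eq: Q}
\rH^k_G(Q;M)=0\quad\text{for }k>n+\mv(G,X)+1.
\end{equation}
The groups that lie in both $\mV$ and $\mF[C]$ are exactly the finite subgroups of $\rN_G[C]$. So $P\times E_C$ is a classifying space of $\rN_G[C]$ for its finite subgroups. Since $P\times Q\cong\coprod_CG\times_{\rN_G[C]}(P\times E_C)$, it follows from (B1), (B2) and Corollary \ref{cor: finite} that
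\begin{equation}\label{eq: PQ}
\rH^k_G(P\times Q;M)=0\quad\text{for }k>n+\ms(G,X).
\end{equation}

All stabilizers of $Q$ are virtually cyclic. Assigning to a component $gE_C$ of $Q$ the class of $gCg^{-1}$ gives a bijection onto the commensurability classes in $\mH$. The fixed set of $V\in\mH$ in $gE_C$ is contractible if $V$ is commensurable with $gCg^{-1}$, and empty otherwise. Hence $Q^V$ is contractible for every $V\in\mH$.

Let $Z=P*Q$ be the join, that is, the double mapping cylinder of the projections $P\leftarrow P\times Q\to Q$. It is a $G$-CW-complex with $Z^V=P^V*Q^V$ for each subgroup $V$. If $V\in\mV$, then $Z^V$ is contractible because $P^V$ is. Otherwise $Z^V=Q^V$, which is contractible if $V\in\mH$ and empty if $V$ is not virtually cyclic. So $Z$ is a classifying space for the virtually cyclic subgroups of $G$. Consider the Mayer--Vietoris sequence
\[ \rH^{k-1}_G(P\times Q;M)\to\rH^k_G(Z;M)\to\rH^k_G(P;M)\oplus\rH^k_G(Q;M). \]
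By \eqref{eq: P}, \eqref{eq: Q}, \eqref{eq: PQ} and the inequality $\ms(G,X)\leq\mv(G,X)$, the outer terms vanish for $k>n+\max\{\mms(G,X),\mv(G,X)+1\}$. So does the middle term, as required.
\end{proof}

\section{Applications}

\begin{proof}[Proof of Corollary \ref{cor: poly}]
We argue as in \cite[\S5.1]{DP}. A virtually polycyclic group $E$ of Hirsch length at most $s$ has $\ucd(E)\leq s$ and $\uucd(E)\leq s+1$ (see \cite[5.26]{Survey} and \cite[5.13]{LW}). Subgroups and finite extensions of such groups are of the same kind. Hence $\ms(G,X)\leq\mv(G,X)\leq s$ and $\mms(G,X)\leq s+1$. Apply Corollary \ref{cor: finite} and Theorem B.
\end{proof}

For example, let $X$ be a simplicial tree of any cardinality, with edges of length one. It is a complete CAT(0)-space on which simplicial actions are discrete and semi-simple. It is the union of its vertex set and the closed sets of points at distance at least $1/k$ from all vertices, so $\dim X\leq1$ by (D2) and (D3). Taking $X$ to be a Bass--Serre tree, we find that $\uucd(G)\leq s+2$ for the fundamental group $G$ of any graph of virtually polycyclic groups of Hirsch length at most $s$, whether or not the graph is countable.

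\end{document}
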